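# The Exact Capacity of Duplication and Geometric Sticky Channels Below a Sharp Noise Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

The duplication channel and the geometric sticky channel are the two standard models of synchronization errors without deletions. Their capacities have been bounded and approximated for almost twenty years. To our knowledge, in the binary case neither has been determined at any nontrivial noise level.

We determine both capacities, over every finite alphabet, for all replication probabilities $p$ up to an explicit threshold. For binary inputs the threshold is about $0.42$ for the geometric sticky channel and about $0.117$ for the duplication channel. The capacity is given by the root of one explicit equation, and the optimal runlength distribution is also explicit. Both thresholds are sharp: for every larger $p$ the capacity is strictly smaller than our formula. In particular, the capacity of the geometric sticky channel is not an analytic function of $p$.

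We then turn to arbitrary replication rules. For every bounded distribution of the number of inserted copies, we give an exact capacity formula that holds whenever the replication probability is small enough.

## 1 Introduction

Exact capacities are known for very few channels with synchronization errors [CR21]. Sticky channels, which may repeat a symbol but never delete it, are the natural first test. They act independently on the runs of the input, so their capacity has a single-letter description. That description is still an optimization over all distributions on the positive integers, and it has remained unsolved for the standard examples.

### 1.1 Sticky repeat channels

Fix an alphabet size $q\ge2$ and a random variable $K$ on $\mathbb N_{>0}=\{1,2,\dots\}$. The associated *sticky repeat channel* replaces each input symbol by a number of copies of itself, drawn independently from the law of $K$. A run of length $x$ becomes a run of length $Y_x=K_1+\dots+K_x$. The capacity, in nats per input symbol, is

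$$\operatorname{Cap}=\sup_{X}\frac{I(X;Y_X)+\ln(q-1)}{\mathbb E[X]},\tag{1}$$

where $X$ ranges over finitely supported random variables on $\mathbb N_{>0}$. See [Mit08, Theorem 2.1] for $q=2$ and [Kov26, Theorem 1 of the first version] for general $q$.

Throughout, $0<p<1$ and $r=1-p$. The literature has concentrated on two channels:

- the *geometric sticky channel*, with $\Pr[K=k]=rp^{k-1}$ for $k\geq 1$;
- the *duplication channel*, with $\Pr[K=1]=r$ and $\Pr[K=2]=p$.

Cheraghchi and Ribeiro [CR19] describe finding explicit expressions for these two capacities as an outstanding open problem. More recently, Bouette, Pearson, Con, and Ribeiro [BPCR26] obtained exact capacities in a simpler model, where the noise added to a run does not depend on its length. Here we return to the original channels.

### 1.2 An overview of our contributions

All our formulas have the same shape. We specify a sequence $g$ and let $\theta\in(0,1)$ be the unique solution of

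$$(q-1)\sum_{y\ge1}\theta^{y}e^{-g(y)}=1.\tag{2}$$

The capacity is then $\mathbb E[K]\ln(1/\theta)$. To state the first two results, define the continuous function

$$\psi(t)=\frac1{\ln(1+t)}-\frac1t\quad(t>-1),\qquad \psi(t)=-\frac1t\quad(t\le-1),$$

with $\psi(0)=1/2$.

#### 1.2.1 The geometric sticky channel

**Theorem 1.1.** *Fix $q\geq 2$. Let $\theta_p$ solve (2) for*

$$g_p(y)=\int_0^\infty\big(1-(1+t)^{-y}\big)\big(\psi(t)-\psi(t/r)+\psi(-t/p)\big)\frac{dt}{t}.\tag{3}$$

*The equation $\theta_p=2p$ has a unique solution $p_{\rm geo}\in(0,1/2)$. For $p\le p_{\rm geo}$, the geometric sticky channel has capacity*

$$\operatorname{Cap}=\frac{\ln(1/\theta_p)}{1-p},$$

*and its optimal runlength distribution is*

$$P(x)=\frac{q-1}{r^{x}}\sum_{y=1}^x\binom{x-1}{y-1}(-p)^{x-y}\,\theta_p^{\,y}e^{-g_p(y)}>0 .$$

*For $p>p_{\rm geo}$, the capacity is strictly smaller than $\ln(1/\theta_p)/(1-p)$.*

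**Corollary 1.2.** *The capacity of the geometric sticky channel is real-analytic in $p$ on $(0,p_{\rm geo})$, and it is not analytic at $p_{\rm geo}$.*

Both statements are proved in Section 3.

#### 1.2.2 The duplication channel

**Theorem 1.3.** *Fix $q\geq 2$. For $t\in[0,1]$, let $s_p(t)\in[0,1]$ solve $rs+ps^2=1-t$. Let $\theta_p$ solve (2) for*

$$g_p(y)=\int_0^1\big(1-s_p(t)^{y}\big)\big(\psi(-t/p)+\psi(-t/r)-\psi(-t)\big)\frac{dt}{t}.\tag{4}$$

*The equation $\theta_p=2(1+\sqrt2)p/r$ has a unique solution $p_{\rm dup}\in(0,3-2\sqrt2)$. For $p\le p_{\rm dup}$, the duplication channel has capacity*

$$\operatorname{Cap}=(1+p)\ln(1/\theta_p),$$

*and its optimal runlength distribution, given by (7) below, has full support. For $p>p_{\rm dup}$, the capacity is strictly smaller than $(1+p)\ln(1/\theta_p)$.*

The proof is in Section 4. For $q=2$, numerical evaluation gives $p_{\rm geo}\approx0.42$ and $p_{\rm dup}\approx0.117$. These approximations are not used in any proof. We do not determine the capacities above the thresholds.

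#### 1.2.3 General sticky repeat channels

The preceding theorems use special features of the binomial and negative binomial distributions. At low noise, an exact formula exists without any such structure. Write $[w^j]f$ for the coefficient of $w^j$ in $f$.

**Theorem 1.4.** *Fix $q\ge2$ and a bounded random variable $J$ on $\mathbb N_{>0}$. Let $K=1$ with probability $1-p$ and $K=1+J$ with probability $p$, and put $F(w)=1-p+p\,\mathbb E[w^J]$. There is $p_0>0$ such that the following holds for all $p<p_0$. The series*

$$g(y)=\sum_{x\ge y}\frac yx\,H(Y_x)\,[w^{x-y}]F(w)^{-x}\tag{5}$$

*converges absolutely, and with $\theta$ the solution of (2),*

$$\operatorname{Cap}=(1+p\,\mathbb E[J])\ln(1/\theta).$$

*The optimal runlength distribution is given by (7) and has full support.*

The proof is in Section 5.

#### 1.2.4 Techniques

We look for an output distribution that meets the dual constraints of (1) with equality at every runlength. Inverting the channel gives a candidate input $P$, and the difficulty is to show that $P\ge0$. Each $P(x)$ is an alternating sum with exponentially large cancellation, so ordinary asymptotic estimates of the output do not determine its sign.

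The formulas (3) and (4) have positive integrands. It follows that $e^{-g(y)}=\mathbb E[S^y]$, where $S$ is the product of the points of a Poisson process. The candidate output is therefore a mixture of geometric sequences, each of which can be inverted exactly. For Theorem 1.4 we replace this representation by a local analytic continuation of $x\mapsto H(Y_x)$.

### 1.3 More related work

Bounds and asymptotic results for the two standard channels appear in [DM07, Mit08, MTL12, RA13, ISW16]. Solving the optimality conditions by inverting the channel matrix goes back to Muroga [Mur53]. The dual characterization of capacity per unit cost is due to Abdel-Ghaffar [AG93].

The closest work is [CR19], which builds on [Che19]. For both binary channels, it constructs a one-parameter family of output distributions meeting all dual constraints with equality. For $q=2$, our candidate outputs belong to these families, although we write them differently. The binary upper bounds in Theorems 1.1 and 1.3 are thus due to Cheraghchi and Ribeiro. The introduction of their arXiv version states that their distributions turn out not to be valid channel outputs. For the member of the family that gives the bound, we show that this is true above our thresholds and false at or below them.

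We follow [BPCR26] in inverting a candidate output through generating functions and then checking signs. In their model $H(Y_x)$ is constant, and the outputs they invert are geometric.

Kovačević [Kov26] obtained the first exact capacities of nontrivial repeat channels, through criteria for the capacity to equal the zero-error capacity. His revised version also solves a binary generalized negative binomial family in a range where the two differ. The binary geometric sticky channel has zero-error capacity $0$.

Our integral formulas for entropy are variants of those in [Kne98, Che17]. Raşa [Ras16] studied related complete monotonicity properties.

## 2 Preliminaries

### 2.1 Notation

Logarithms are natural, $h(p)=-p\ln p-r\ln r$, and $D$ is the Kullback–Leibler divergence. We assume $\Pr[K=1]>0$ and $\mu=\mathbb E[K]<\infty$, and write

$$G(w)=\mathbb E[w^K]=wF(w),\qquad W_x(y)=\Pr[Y_x=y]=[w^y]G(w)^x,\qquad H_x=H(Y_x).$$

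Every random variable $X$ on $\mathbb N_{>0}$ satisfies $H(X)\le\ln(e\,\mathbb E[X])$. In particular, $H_x\le\ln(e\mu x)$.

The matrix $W$ is upper triangular with positive diagonal. By Lagrange inversion, its inverse is

$$V(y,x)=[z^x]\,G^{-1}(z)^y=\frac yx\,[w^{x-y}]F(w)^{-x},\tag{6}$$

where $G^{-1}$ is the compositional inverse of $G$ at $0$.

### 2.2 A necessary and sufficient criterion

**Lemma 2.1.** *Let $g$ be bounded below, with $g(y)\le H_y+O(1)$ and $\mathbb E[g(Y_x)]=H_x$ for all $x\geq 1$. Then (2) has a unique solution $\theta\in(0,1)$. Put*

$$Q(y)=(q-1)\theta^ye^{-g(y)},\qquad P(x)=\sum_{y=1}^xQ(y)V(y,x).\tag{7}$$

*Then $\operatorname{Cap}\le\mu\ln(1/\theta)$, with equality if and only if $P\ge0$. In that case $P$ is the optimal runlength distribution: its truncations approach the supremum in (1), and every maximizing sequence converges to it.*

*Proof.* The series in (2) converges for $\theta<1$. It tends to infinity as $\theta\uparrow1$, because $e^{-g(y)}\ge c/y$ for some $c>0$. This gives a unique $\theta$.

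Let $U=\mu\ln(1/\theta)>0$. The hypothesis gives $D(W_x\|Q)=Ux-\ln(q-1)$. Hence a finitely supported $X\sim R$ satisfies

$$I(X;Y_X)+\ln(q-1)=U\,\mathbb E[X]-D(RW\|Q).\tag{8}$$

This proves the upper bound.

Suppose $P\ge0$. Since $PW=Q$, it is a probability distribution. Let $R_n$ be $P$ conditioned on $\{1,\dots,n\}$. Then $R_nW\le Q/P(\{1,\dots,n\})$, so $D(R_nW\|Q)\to0$ and $\operatorname{Cap}=U$.

Conversely, suppose the rates of some inputs $R_n$ tend to $U$. Their means are bounded, since $I(X;Y_X)\le\ln(e\,\mathbb E[X])$. By (8), $D(R_nW\|Q)\to0$, so $R_nW\to Q$ pointwise. Each column of $V$ has finitely many nonzero entries. Therefore $R_n\to P$ pointwise, and $P\ge0$. ∎

### 2.3 Products of Poisson points

We use the following standard facts.

**Lemma 2.2.** *Let $\nu\neq 0$ be a measure on $(0,1)$ with $\int(1-s)\,d\nu<\infty$. Let $S_\nu\in(0,1]$ be the product of the points of a Poisson process with intensity $\nu$.*

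1. *We have $\mathbb E[S_\nu^y]=\exp\big(-\int(1-s^y)\,d\nu\big)$, and $\Pr[S_\nu<\varepsilon]>0$ for all $\varepsilon>0$.*
2. *If $d\nu^*=s\,d\nu$, then $\mathbb E[S_\nu f(S_\nu)]=\mathbb E[S_\nu]\,\mathbb E[f(S_{\nu^*})]$ for every polynomial $f$.*
3. *If $d\nu_0=ds/\ln(1/s)$, then $S_{\nu_0}$ is uniform on $(0,1)$.*
4. *If $\nu((0,s])<\nu_0((0,s])$ for all $s\in(0,1)$, then $\mathbb E[f(S_\nu)]>\int_0^1f$ for every strictly increasing $f$ on $[0,1]$.*

*Proof.* The formula in item 1 is Campbell's formula [Kin93]. The second claim holds because a compact set of positive measure contains any given number of points with positive probability. Items 2 and 3 follow by comparing moments, using $\int(1-s^y)\,d\nu_0=\ln(1+y)$.

For item 4, obtain both processes from one unit-rate Poisson process on $(0,\infty)$ by applying the two quantile functions. In this coupling $S_\nu\ge S_{\nu_0}$. The means differ, since $-\ln\mathbb E[S_\nu]=\int_0^1\nu((0,s])\,ds$. ∎

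### 2.4 Some integrals

**Lemma 2.3.** *We have $0<\psi\le1$ on $\mathbb R$. Moreover, $\psi$ is decreasing on $[-1,\infty)$, and $\psi(t)\ge3/(6+t)$ for $t\ge0$.*

*Proof.* For $t\ge-1$ we have $\psi(t)=\int_0^1\frac{(1+t)^u-1}{t}\,du$. The integrand is positive, and it decreases in $t$ by concavity. Also $\psi(-1)=1$. The last claim is equivalent to $\frac{t(6+t)}{6+4t}-\ln(1+t)\ge0$. This expression vanishes at $0$ and has derivative $\frac{4t^3}{(1+t)(6+4t)^2}$. ∎

**Lemma 2.4.** *Let $k$ be bounded and continuous on $[0,\infty)$ and smooth near $0$, with $k(0)=0$. Then*

$$\int_0^\infty\big(k(pt)+k(rt)-k(t)\big)\frac{dt}{t^2}=k'(0)h(p).\tag{9}$$

*For integers $0\le j\le n$ and $1\le x\le y$,*

$$\ln\binom nj=\int_0^1\frac{(1-(1-t)^j)(1-(1-t)^{n-j})}{-\ln(1-t)}\,\frac{dt}t,\tag{10}$$

$$\ln\binom{y-1}{x-1}=\int_0^\infty\left(\frac{1-(1-t)^{y-x}}{-\ln(1-t)}\mathbf 1_{t<1}-\frac{(1+t)^{-x}-(1+t)^{-y}}{\ln(1+t)}\right)\frac{dt}t.\tag{11}$$

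*Proof.* The integral in (9) over $[\varepsilon,\infty)$ equals $p\int_{p\varepsilon}^{\varepsilon}k(t)t^{-2}dt+r\int_{r\varepsilon}^{\varepsilon}k(t)t^{-2}dt$. This tends to $k'(0)h(p)$.

Both sides of (10) vanish at $n=j$, and both sides of (11) vanish at $y=x$. Now increase $n$, respectively $y$, by one. In the resulting increments, substitute $1-t=e^{-u}$ in the terms with $\ln(1-t)$ and $1+t=e^u$ in the term with $\ln(1+t)$. For (11), first cut off at $t=\varepsilon$; the two cutoffs in $u$ have ratio tending to $1$. The increments become the Frullani integrals

$$\int_0^\infty\frac{e^{-(n-j+1)u}-e^{-(n+1)u}}u\,du=\ln\frac{n+1}{n-j+1},\qquad\int_0^\infty\frac{e^{-(y-x+1)u}-e^{-yu}}u\,du=\ln\frac y{y-x+1}.$$

These are the increments of the left-hand sides. ∎

## 3 The geometric sticky channel

In this section $G(w)=rw/(1-pw)$, $\mu=1/r$, and $g=g_p$ is given by (3). Put

$$M(t)=\psi(t)-\psi(t/r)+\psi(-t/p).$$

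By Lemma 2.3, $M$ is positive and bounded. Also $M(t)=O(1/\ln^2t)$ as $t\to\infty$. Let $\nu$ be the image of $M(t)\,dt/t$ under $s=1/(1+t)$, and let $S=S_\nu$. Then $e^{-g(y)}=\mathbb E[S^y]$.

### 3.1 The candidate input

**Lemma 3.1.** *We have $\mathbb E[g(Y_x)]=H_x$ and $0\le g(x)\le H_x$ for all $x$.*

*Proof.* Let $k_y(t)=1-(1+t)^{-y}$. Rescale the last two terms of $M$ in (3). Since $\psi(t)\to0$ as $t\to\infty$, no boundary term appears, and

$$g(y)=\int_0^\infty\Big(k_y(pt)\psi(-t)+\big(k_y(t)-k_y(rt)\big)\psi(t)\Big)\frac{dt}t.\tag{12}$$

By the definition of $\psi$ and (9),

$$yh(p)-g(y)=\int_0^\infty\left(\frac{k_y(pt)}{-\ln(1-t)}\mathbf 1_{t<1}-\frac{k_y(t)-k_y(rt)}{\ln(1+t)}\right)\frac{dt}t.\tag{13}$$

From $\mathbb E[w^{Y_x}]=G(w)^x$ we get

$$\mathbb E[k_{Y_x}(rt)]=1-(1+t)^{-x},\qquad\mathbb E[k_{Y_x}(pt)]=1-\mathbb E[(1-t)^{Y_x-x}]\quad(t<1).$$

So the integrands of (11) and (13) have the same expectation at $y=Y_x$. They are $O(y^2)$ on $(0,1]$ and $O(t^{-2})$ on $[1,\infty)$, so Fubini's theorem applies. Since $W_x(y)=\binom{y-1}{x-1}r^xp^{y-x}$, we conclude that

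$$\mathbb E[g(Y_x)]=\frac{x\,h(p)}{r}-\mathbb E\ln\binom{Y_x-1}{x-1}=H_x.$$

Finally, $g$ is nonnegative and increasing and $Y_x\ge x$, so $g(x)\le H_x$. ∎

Thus Lemma 2.1 applies. Write $\theta=\theta_p$. With $w=G^{-1}(z)$ and $z$ near $0$,

$$\sum_{x\ge1}P(x)z^x=\sum_{y\ge1}Q(y)w^y=(q-1)\,\mathbb E\left[\frac{\theta Sw}{1-\theta Sw}\right].\tag{14}$$

Here $w=z/(r+pz)$, and therefore

$$P(x)=(q-1)\,r^{-x}\,\mathbb E\big[\theta S(\theta S-p)^{x-1}\big].\tag{15}$$

Expanding the power gives the formula for $P$ in Theorem 1.1.

### 3.2 When is the candidate a distribution?

The main step compares the size-biased version of $S$ with a uniform random variable.

**Lemma 3.2.** *If $p\le1/2$, then $\nu^*((0,s])<\nu_0((0,s])$ for all $s\in(0,1)$.*

*Proof.* In the variable $t$, the measures $\nu^*$ and $\nu_0$ have densities $\frac{M(t)}{t(1+t)}$ and $\frac{M_0(t)}{t(1+t)}$, where

$$M_0(t)=\frac{t}{(1+t)\ln(1+t)}=\frac{1+t\psi(t)}{1+t}.$$

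Lemma 2.3 and $r\ge1/2$ give

$$M_0(t)-\psi(t)+\psi(t/r)=\frac{1-\psi(t)}{1+t}+\psi(t/r)\ge\frac1{2+2t}+\frac3{6+2t}\ge\frac3{3+2t}.$$

Put $t=pu$. Then $M_0(t)-M(t)\ge\frac3{3+u}-\psi(-u)\ge B(u)$, where

$$B(u)=\begin{cases}0,&u<0.9,\\-1/4,&0.9\le u<1,\\ \dfrac{2u-3}{u(u+3)},&u\ge1.\end{cases}$$

The first case uses $\psi(-0.9)=10/9-1/\ln10<3/4$.

It remains to show that $\int_v^\infty\frac{B(u)\,du}{u(1+pu)}>0$ for every $v>0$. We have $B\le0$ to the left of $3/2$ and $B>0$ to the right. The positive function $\chi(u)=(2+u)/(1+pu)$ is nondecreasing. Hence

$$\int_v^\infty\frac{B(u)\,du}{u(1+pu)}\ge\chi(3/2)\int_v^\infty\frac{B(u)\,du}{u(2+u)}.$$

The last integral is positive for $v\ge3/2$. For $v<3/2$ it is at least the integral over $(0,\infty)$. The interval $[0.9,1]$ contributes more than $-0.01$, while $[1,\infty)$ contributes

$$\int_1^\infty\left(\frac3{4u}-\frac1{2u^2}-\frac7{4(u+2)}+\frac1{u+3}\right)du=\frac74\ln3-\ln4-\frac12>0.03.\qquad∎$$

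**Lemma 3.3.** *If $\theta\ge2p$, then $P(x)>0$ for all $x$. If $\theta<2p$, then $P(x)<0$ for all large even $x$.*

*Proof.* For odd $x$, positivity is immediate from (15). Let $x$ be even and suppose $\theta\ge2p$, so that $p<1/2$. The function $s\mapsto(\theta s-p)^{x-1}$ is strictly increasing. By Lemmas 2.2 and 3.2,

$$\frac{\mathbb E[S(\theta S-p)^{x-1}]}{\mathbb E[S]}>\int_0^1(\theta s-p)^{x-1}ds=\frac{(\theta-p)^x-p^x}{x\theta}\ge0.$$

Now suppose $\theta<2p$. Put $b=\max(\theta-p,0)<p$, and choose $\varepsilon>0$ with $p-\theta\varepsilon>b$. For even $x$,

$$\mathbb E[S(\theta S-p)^{x-1}]\le b^{x-1}-(p-\theta\varepsilon)^{x-1}\,\mathbb E[S\mathbf 1_{S<\varepsilon}].$$

This is negative when $x$ is large. ∎

### 3.3 The threshold

*Proof of Theorem 1.1.* By Lemmas 2.1 and 3.3, the capacity formula holds exactly when $\theta_p\ge2p$. Equivalently, $p<1/2$ and

$$Z(p):=(q-1)\sum_{y\ge1}(2p)^ye^{-g_p(y)}\le1.$$

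For $p<1/2$ we have $1/(2ey)\le e^{-g_p(y)}\le1$. So $Z$ is continuous, tends to $0$ as $p\to0$, and tends to infinity as $p\to1/2$. It suffices to show that every term is strictly increasing, that is, $\partial_pg_p(y)<y/p$.

By (12),

$$\partial_pg_p(y)=\int_0^\infty\frac{y\,\psi(-t)}{(1+pt)^{y+1}}\,dt+\frac1r\int_0^\infty\frac{y\,\psi(t/r)}{(1+t)^{y+1}}\,dt.$$

The first term is at most $1/p$ and the second is at most $1$. This settles $y\ge2$.

For $y=1$, use $\psi(-t)\le\min(1,1/t)$. The first term is then at most $\ln(1+1/p)\le1/p-(2-\ln3)$. The second is at most $2\int_0^\infty\psi(t)(1+t)^{-2}dt=2(1-\gamma)$, where $\gamma$ is Euler's constant. Since $2(1-\gamma)<0.85<2-\ln3$, the claim follows. ∎

*Proof of Corollary 1.2.* For $\operatorname{Re}z\ge0$ we have $|k_y(z)|\le\min(2,y|z|)$ and $|1-k_y(z)|\le1/|1+z|$. Hence (12) is analytic in the strip $0<\operatorname{Re}p<1$, with $|g_p(y)|=O(1+\ln y)$ locally uniformly. The series (2) is therefore jointly analytic in $p$ and $|\theta|<1$.

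By the implicit function theorem, $\ln(1/\theta_p)/(1-p)$ is real-analytic on $(0,1)$. The capacity equals this function up to $p_{\rm geo}$ and differs from it at every larger $p$. So it cannot be analytic at $p_{\rm geo}$. ∎

## 4 The duplication channel

Now $G(w)=rw+pw^2$, $\mu=1+p$, and $g=g_p$ is given by (4). Put

$$m_p(t)=\psi(-t/p)+\psi(-t/r)-\psi(-t).$$

This is positive for $0<t\le\max(p,r)$ by Lemma 2.3. It equals $-1/\ln(1-t)>0$ for $\max(p,r)<t<1$, and it vanishes for $t\ge1$. Let $\nu$ be the image of $m_p(t)\,dt/t$ under $s_p$, and let $S=S_\nu$. Again $e^{-g(y)}=\mathbb E[S^y]$.

### 4.1 The candidate input

**Lemma 4.1.** *We have $\mathbb E[g(Y_x)]=H_x$ and $0\le g(x)\le H_x\le\ln(x+1)$ for all $x$.*

*Proof.* Let $k(t)=1-\max(1-t,0)^x$. Since $Y_x-x$ is binomial, (10) gives

$$H_x=xh(p)-\mathbb E\ln\binom{x}{Y_x-x}=xh(p)-\int_0^1\frac{k(pt)+k(rt)-k(t)}{-\ln(1-t)}\,\frac{dt}t.$$

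By (9) and rescaling, this equals

$$\int_0^\infty\big(k(pt)+k(rt)-k(t)\big)\psi(-t)\frac{dt}t=\int_0^1k(t)\,m_p(t)\frac{dt}t.\tag{16}$$

The right-hand side is $\mathbb E[g(Y_x)]$, because $\mathbb E[s_p(t)^{Y_x}]=(1-t)^x$. The inequalities hold because $g$ is nonnegative and increasing, and $Y_x$ takes values in $\{x,\dots,2x\}$. ∎

So Lemma 2.1 and (14) apply, now with

$$G^{-1}(z)=\frac r{2p}\,\omega,\qquad\omega=\sqrt{1+\zeta}-1,\qquad\zeta=\frac{4pz}{r^2}.$$

Let $a_0=\theta_pr/(2p)$. Then $P(x)$ is a positive multiple of $\mathbb E[c_x(a_0S)]$, where

$$c_x(a)=[\zeta^x]\frac{a\omega}{1-a\omega}.$$

Put $\kappa=a^2/(1+2a)$ and $b=a/(1+2a)<1/2$. From $\zeta=\omega^2+2\omega$ we get $(1-a\omega)(1+b\omega)=1-\kappa\zeta$. Thus $c_x(a)=[\zeta^x]\frac{1+b\omega}{1-\kappa\zeta}$ for $x\geq 1$.

Let $d\sigma=\pi^{-1}\sqrt{(1-u)/u}\,du$ on $(0,1)$. Its moments are $\sigma_k=\big|\binom{1/2}{k+1}\big|$, so $\omega=\int\frac{\zeta}{1+u\zeta}\,d\sigma(u)$. Consequently,

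$$c_x(a)=\kappa^x+b\int_0^1\frac{\kappa^x-(-u)^x}{\kappa+u}\,d\sigma(u).\tag{17}$$

### 4.2 When is the candidate a distribution?

**Lemma 4.2.** *If $a_0\ge1+\sqrt2$, then $P(x)>0$ for all $x$. Otherwise $P(x)<0$ for all large even $x$.*

*Proof.* By (17), $P(x)>0$ for odd $x$. Let $x$ be even. Put $\kappa_0=a_0^2/(1+2a_0)$, so that $\kappa_0\ge1$ exactly when $a_0\ge1+\sqrt2$. For $a=a_0S$ we have $\kappa_0S^2\le\kappa\le\kappa_0$.

Suppose $\kappa_0\ge1$. Since $\sigma_1=1/8$ and $(k+1)\sigma_k=(k-\frac12)\sigma_{k-1}$, we have $\sigma_{x-1}\le1/(4x)$. Then (17) gives $c_x(a_0S)\ge S^{2x}-1/(8x)$. By Lemma 4.1,

$$\mathbb E[c_x(a_0S)]\ge e^{-g(2x)}-\frac1{8x}\ge\frac1{2x+1}-\frac1{8x}>0.$$

Suppose $\kappa_0<1$. Then (17) gives $\mathbb E[c_x(a_0S)]\le2\kappa_0^{x-1}-\frac12\mathbb E[b]\,\sigma_x$. Since $\sigma_x$ decays only polynomially, this is eventually negative. ∎

### 4.3 The threshold

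*Proof of Theorem 1.3.* Let $\tau(p)=2(1+\sqrt2)p/r$. By Lemmas 2.1 and 4.2, the capacity formula holds exactly when $\theta_p\ge\tau(p)$. Equivalently, $p<3-2\sqrt2$ and

$$Z(p):=(q-1)\sum_{y\ge1}\tau(p)^ye^{-g_p(y)}\le1.$$

By Lemma 4.1, $Z$ is continuous on $(0,3-2\sqrt2)$, with limits $0$ and $\infty$ at the endpoints. We show that it is strictly increasing.

Let $p<p'$. Then $s_{p'}\ge s_p$, because $G(s)=s-ps(1-s)$ decreases in $p$. Put $k(t)=1-s_p(t)^y$ for $t\le1$ and $k(t)=1$ for $t>1$. This function is nondecreasing, and the rescaling identity (16) holds for it. Since $0<\psi\le1$,

$$g_{p'}(y)-g_p(y)\le\int_0^1k(t)\big(m_{p'}(t)-m_p(t)\big)\frac{dt}t\le\int_0^\infty\big(k(p't)-k(pt)\big)\frac{dt}t=\ln\frac{p'}p.$$

As $\tau(p')/\tau(p)>p'/p$, every term of $Z$ is strictly increasing. ∎

## 5 General sticky repeat channels

We now prove Theorem 1.4. Write $A(w)=\mathbb E[w^J]=\sum_la_lw^l$, so that $F=1-p+pA$. On any fixed disk, $\ln F$ is analytic and $O(p)$ once $p$ is small.

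### 5.1 Flat sequences

Near the index $x$, the matrix $V$ moves signed mass over distances of order

$$N_x=1+px.$$

Its total variation there can be exponential in $N_x$. The following notion of regularity is strong enough to survive this.

**Definition 5.1.** A real sequence $f$ on $\mathbb N_{>0}$ is *$L$-flat* if two conditions hold for every $x$. First, $|f(x+1)-f(x)|\le1$. Second, there is an analytic function $f_x$ on $|s|<LN_x$ with $|f_x|\le1/L$ and

$$|f(x+s)-f(x)-f_x(s)|\le e^{-LN_x}$$

for all integers $s$ in this disk with $x+s\ge1$.

**Proposition 5.2.** *For every $L\geq 1$, the sequence $(H_x)$ is $L$-flat for all sufficiently small $p$.*

We prove this in Section 5.3. It is used together with the next lemma.

**Lemma 5.3.** *Let $B,N\ge1$. Suppose $\sum_{j\ge0}\nu(j)z^j=e^{\Lambda(z)}$, where $\Lambda$ is analytic on $|z|\le10$, $\Lambda(1)=0$, and $|\Lambda|\le BN$. Then:*

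1. *$\sum_j\nu(j)=1$ and $\sum_j|\nu(j)|e^{2j}\le4e^{BN}$.*
2. *If $R\ge6BN$ and $f$ is analytic on $|s|<R$ with $|f|\le1$, then $\big|\sum_{j\le R/2}\nu(j)f(j)\big|\le10$.*

*Proof.* Cauchy's estimate gives $|\nu(j)|\le e^{BN}10^{-j}$, which implies item 1.

By the Schwarz lemma, $|\Lambda(e^u)|\le BN|u|$ for $|u|\le1$. For $1\le k\le BN$, Cauchy's estimate on $|u|=k/(BN)$ then gives $|\sum_j\nu(j)j^k|\le(eBN)^k$.

Let $n=\lfloor BN\rfloor+1$, and let $T$ be the Taylor polynomial of $f$ of degree $n-1$. The $k$th Taylor coefficient of $f$ has modulus at most $R^{-k}$. Therefore

$$\Big|\sum_j\nu(j)T(j)\Big|\le\sum_{k\geq 0}(eBN/R)^k\le2.$$

For every $j\ge0$, the same coefficient bound gives

$$|f(j)\mathbf 1_{j\le R/2}-T(j)|\le2(2j/R)^n\le2(n/R)^ne^{2j}\le2\cdot3^{-BN}e^{2j}.$$

By item 1, these errors contribute at most $8$. ∎

### 5.2 Proof of Theorem 1.4

The constant $B$ below depends only on $q$ and $J$. We choose $L$ large in terms of $B$, and then $p$ small in terms of $L$. In particular, $pL\le1$ and $(H_x)$ is $L$-flat, with approximants $f_x$.

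**Step 1: $g$ solves the entropy equations.** By Rouché's theorem, $G^{-1}$ is analytic and uniformly bounded on $|z|\le10$, and $G^{-1}(1)=1$. On this disk, $\ln(G^{-1}(z)/z)=-\ln F(G^{-1}(z))=O(p)$.

Cauchy's estimate in (6) shows that $\sum_x|V(y,x)|H_x<\infty$. So (5) converges absolutely, and $g=VH$. Each row of $W$ is finitely supported, so $\mathbb E[g(Y_x)]=(WVH)_x=H_x$.

**Step 2: $g$ is flat.** Fix $x$ and write $N=N_x$. For complex $|s|<LN/2$, define $\nu_s$ by

$$\sum_j\nu_s(j)z^j=\big(G^{-1}(z)/z\big)^{x+s}.$$

Since $p|x+s|\le2N$, Lemma 5.3 applies to $\nu_s$. The function

$$\tilde g(s)=\sum_{j\le LN/4}\nu_s(j)f_x(s+j)$$

is analytic. Item 2 of the lemma, with $R=LN/2$, gives $|\tilde g|\le10/L$.

For an integer $s$ with $x+s\ge1$, we have $g(x+s)=\sum_j\nu_s(j)H_{x+s+j}$. If $j>LN/4$, then $|H_{x+s+j}-H_x|\le3j\le2e^j$. By item 1,

$$|g(x+s)-H_x-\tilde g(s)|\le4e^{BN-LN}+8e^{BN-LN/4}\le e^{-LN/5}.$$

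Taking $s=0$ gives $|g(x)-H_x|\le1/2$. Comparing $s=0$ with $s=1$ gives $|g(x+1)-g(x)|\le1$. Hence $g$ is $L'$-flat for $L'=L/20$, with approximants $g_x=\tilde g-\tilde g(0)$.

In particular, Lemma 2.1 applies. Since $e^{-g}\le2$, equation (2) gives $\theta\ge1/(2q)$.

**Step 3: $P$ is positive.** First let $x<2L'$. As $p\to0$, we have $V(y,x)\to\mathbf 1_{y=x}$, while $Q(x)$ stays bounded away from $0$. So $P(x)>0$ for small $p$.

Now let $x\ge2L'$ and $N=N_x$, so that $L'N\le x$. With $w=z/\theta$,

$$\sum_{j\ge0}z^j\,\theta^{-j}\Big(1-\frac jx\Big)[w^j]F^{-x}=F(w)^{-x}\Big(1+\frac{wF'(w)}{F(w)}\Big).$$

For $|z|\le10$, the logarithm of the right-hand side is $O(N)$. Let $c>0$ be its value at $z=1$, and let $\nu(j)$ be its coefficients divided by $c$. Lemma 5.3 applies to $\nu$, and (6) and (7) give

$$\frac{P(x)}{c\,Q(x)}-1=\sum_{j\ge0}\nu(j)\Big(\mathbf 1_{j<x}\,e^{g(x)-g(x-j)}-1\Big).$$

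For $j\le L'N/2$, the bracket is within $3e^{-L'N}$ of $e^{-g_x(-j)}-1$. The function $e^{-g_x(-s)}-1$ is analytic and bounded by $2/L'$ on $|s|<L'N$. For larger $j$, the bracket has modulus at most $e^j$. Lemma 5.3 now yields

$$\left|\frac{P(x)}{c\,Q(x)}-1\right|\le\frac{20}{L'}+16e^{(B-L'/2)N}<1.$$

Thus $P(x)>0$ for all $x$, and Lemma 2.1 completes the proof. ∎

### 5.3 The entropies are flat

Dividing $J$ by the greatest common divisor of its support does not change $H_x$. We may therefore assume that this divisor is $1$.

Write $\lambda=px$. For complex $\xi$, let $\pi_j(\xi)=[w^j]F(w)^\xi$, so that $\pi_j(x)=\Pr[Y_x=x+j]$. Let $\mathcal S$ be the set of finite sums of elements of $\operatorname{supp}J$, including $0$. Then $\pi_j\equiv0$ for $j\notin\mathcal S$. The following lemma is proved in Appendix A.

**Lemma 5.4.** *For every $\alpha\ge1$ there is $\delta_1\in(0,1)$ with the following property. If $p$ is small enough and $\lambda$ is large enough, then $\pi_j(\xi)\ne0$ whenever $|\xi-x|<\delta_1x$, $j\in\mathcal S$, and $j\le\alpha\lambda$.*

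On this disk, take the logarithms that are real at $\xi=x$, and define the analytic function

$$\tilde H(\xi)=-\sum_{j\in\mathcal S,\ j\le\alpha\lambda}\pi_j(\xi)\ln\pi_j(\xi).$$

At integer points it is the corresponding truncation of the entropy.

**Lemma 5.5.** *For every $\alpha\ge2\mathbb E[J]+1$ there are $\delta\in(0,\delta_1)$, $C>0$, and $\lambda_0\geq 1$ such that, for all small $p$ and all $\lambda>\lambda_0$,*

$$\big|\tilde H(\xi)-\tfrac12\ln\lambda\big|\le C\qquad\text{whenever }|\xi-x|<\delta x.$$

*Proof.* The letter $C$ denotes constants that depend only on $J$ and $\alpha$. They do not depend on the small parameters $\eta$ and $\delta$, which are chosen last.

**A crude bound.** Every $j\in\mathcal S$ with $1\le j\le\alpha\lambda$ is a sum of $n\le\alpha\lambda\le x$ elements of $\operatorname{supp}J$. Let $a_{\min}$ be the smallest nonzero $a_l$. Then

$$\pi_j(x)\ge\binom xn(pa_{\min})^nr^x\ge(a_{\min}/\alpha)^{n}e^{-2\lambda}\ge e^{-C\lambda}.$$

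The same lower bound holds for $j=0$. Cauchy's estimate on $|w|=1$ gives $|\pi_j(\xi)|\le e^{C\lambda}$. By the Borel–Carathéodory inequality,

$$|\ln\pi_j(\xi)|\le C\lambda\qquad(|\xi-x|\le\delta_1x/2).\tag{18}$$

**Interpolation in $j$.** Put $t=p\xi$, $s_j=j-t\,\mathbb E[J]$, and

$$\Phi(u)=p^{-1}\ln F(e^u)-u\,\mathbb E[J].$$

This function is analytic in $(p,u)$ for small $p$ and $|u|\le5$. At $p=0$ it equals $A(e^u)-1-u\,\mathbb E[J]$. We have $\Phi(0)=\Phi'(0)=0$ and $\Phi''(0)\ge1/2$. Cauchy's formula reads $\pi_j(\xi)=\Pi(\xi,s_j)$, where

$$\Pi(\xi,s)=\frac1{2\pi i}\int_{-i\pi}^{i\pi}e^{t\Phi(u)-su}\,du.$$

Let $c\in(0,1)$ be a small constant, and let $|\xi-x|<cx$ and $|s|<c\lambda$. The equation $t\Phi'(u_0)=s$ has an analytic solution $u_0=O(|s|/\lambda)$. It satisfies $t\Phi(u_0)-su_0=O(|s|^2/\lambda)$.

Deform the path of integration to $-i\pi\to u_0-i\pi\to u_0+i\pi\to i\pi$. At $p=0$, the assumption on the greatest common divisor gives $\operatorname{Re}\Phi(iv)\le-c_1v^2$ on $[-\pi,\pi]$, for some $c_1>0$. The quotient

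$$\frac t\lambda\cdot\frac{\Phi(u_0+iv)-\Phi(u_0)-iv\Phi'(u_0)}{v^2}$$

is jointly continuous in $(p,t/\lambda,u_0,v)$. So its real part is at most $-c_1/2$ when $c$ and $p$ are small.

On the two short segments the integrand has modulus at most $e^{-c_1\lambda}$. For small $c$ this is exponentially smaller than $|e^{t\Phi(u_0)-su_0}|\ge e^{-O(c^2\lambda)}$. Laplace's method on the middle segment gives

$$\Pi(\xi,s)=\frac{e^{t\Phi(u_0)-su_0}}{\sqrt{2\pi t\Phi''(u_0)}}\,(1+o(1)),$$

uniformly as $\lambda\to\infty$. Hence $\Pi=\lambda^{-1/2}e^{-f}$, where $f(\xi,s)$ is analytic, is real at real points, and satisfies

$$|f(\xi,0)|\le C,\qquad|f(\xi,s)|\le C\lambda.\tag{19}$$

**Polynomial approximation.** Assume $\delta\le\min(\delta_1/2,\,c/(4\mathbb E[J]))$, and fix $|\xi-x|<\delta x$. Put $\ell_j=-\ln\pi_j(\xi)-\frac12\ln\lambda$ for the indices $j$ occurring in $\tilde H$. Put $\ell_j=-\frac12\ln\lambda$ for all other $j\geq 0$. Since $\sum_j\pi_j(\xi)=1$,

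$$\tilde H(\xi)-\tfrac12\ln\lambda=\sum_j\pi_j(\xi)\,\ell_j.$$

If $|s_j|\le c\lambda/2$, then $j\le\alpha\lambda$ and $\pi_j(\xi)\ne0$, so $j$ occurs in $\tilde H$. For these $j$ we have $\ell_j=f(\xi,s_j)$. The branches agree by continuation along the segment from $x$ to $\xi$.

Let $n=\lceil\eta\lambda\rceil\le2\eta\lambda$, and let $T$ be the Taylor polynomial of $f(\xi,\cdot)$ of degree $n-1$. By (19), the $k$th Taylor coefficient has modulus at most $C\lambda(c\lambda)^{-k}$. Using (18) for the indices with $|s_j|>c\lambda/2$, we obtain

$$|\ell_j-T(s_j)|\le C\lambda\left(\frac{2|s_j|}{c\lambda}\right)^n\qquad\text{for all }j\ge0.\tag{20}$$

**The polynomial part.** For $|u|\le1$ we have $\sum_j\pi_j(\xi)e^{us_j}=e^{t\Phi(u)}$ and $|t\Phi(u)|\le C\lambda|u|^2$. So $\sum_j\pi_j(\xi)s_j=0$. Cauchy's estimate on $|u|=\sqrt{k/\lambda}$ gives $|\sum_j\pi_j(\xi)s_j^k|\le(Ck\lambda)^{k/2}$ for $k\le\lambda$. Therefore

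$$\Big|\sum_j\pi_j(\xi)T(s_j)\Big|\le C+C\lambda\sum_{2\le k<n}(Ck/\lambda)^{k/2}\le C+C\sum_{k\ge2}k(C\eta)^{k/2-1}.$$

This is bounded when $\eta$ is small.

**The remainder.** For real $|u|\le1$ and $|w|=e^u$, we have $|F(w)^\xi|\le F(e^u)^xe^{C\delta\lambda}$. Apply Cauchy's estimate with $u=\pm\tau$, where $\tau=\sqrt{n/\lambda}$. This gives

$$|\pi_j(\xi)|\le\exp(-\tau|s_j|+Cn+C\delta\lambda).$$

Also $|s|^n\le(4n\lambda)^{n/2}e^{\tau|s|/2}$ and $\sum_je^{-\tau|s_j|/2}\le C\sqrt\lambda$. By (20),

$$\sum_j|\pi_j(\xi)|\,|\ell_j-T(s_j)|\le C\lambda^{3/2}e^{C\delta\lambda}(C\eta)^{n/2}.$$

Choose $\eta$ with $C\eta\le e^{-2}$, and then $\delta$ with $C\delta\le\eta/2$. The right-hand side is at most $C\lambda^{3/2}e^{-\eta\lambda/2}$, which is at most $1$ for large $\lambda$. ∎

*Proof of Proposition 5.2.* We have $0\le H_{x+1}-H_x\le H_1$, and $H_1\to0$ as $p\to0$.

For integers $1\le n\le2x$, Markov's inequality gives $\pi_j(n)\le e^{2\lambda A(e)-j}$. Since $-u\ln u\le\sqrt u$, the terms with $j>\alpha\lambda$ contribute at most $3e^{\lambda(A(e)-\alpha/2)}$ to $H_n$. Choose $\alpha\ge2\mathbb E[J]+1$ so that this is at most $\frac12e^{-LN_x}$ whenever $\lambda\ge1$. Take $\delta$, $C$, and $\lambda_0$ from Lemma 5.5.

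If $\lambda>\lambda_0$, put $f_x(s)=\tilde H(x+s)-\tilde H(x)$. For small $p$ we have $LN_x\le2Lpx<\delta x$. By the Schwarz lemma, $|f_x(s)|\le2C|s|/(\delta x)\le4CLp/\delta\le1/L$ on $|s|<LN_x$. The approximation error is at most $e^{-LN_x}$ by the choice of $\alpha$.

If $\lambda\le\lambda_0$, put $f_x=0$. The error is at most $L(1+\lambda_0)H_1$. This is at most $e^{-L(1+\lambda_0)}$ for small $p$. ∎

## Appendix A. Proof of Lemma 5.4

Suppose the lemma fails. Then there is a sequence of zeros $\pi_j(\xi)=0$ with $j\in\mathcal S$, $j\le\alpha\lambda$, $p\to0$, $\lambda\to\infty$, and $\xi/x\to1$. We pass to subsequences freely.

If $j$ is constant, use

$$\pi_j(\xi)=r^\xi\sum_{n\le j}\binom\xi n\Big(\frac pr\Big)^n[w^j]A^n.$$

The $n$th term of the sum is $(1+o(1))\frac{\lambda^n}{n!}[w^j]A^n$. The last nonzero term dominates, which is a contradiction. So we may assume $j\to\infty$.

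**Separating the rare jumps.** Let $\rho>0$ solve $\lambda\rho A'(\rho)=j$. Then $\rho$ is bounded, and $j$ has the same order as $\lambda\rho^m$, where $m=\min\operatorname{supp}J$. We may assume that $\lambda\rho^l$ converges in $[0,\infty]$ for each $l\in\operatorname{supp}J$. Let $d$ be the greatest common divisor of those $l$ for which the limit is infinite. In particular, $d$ divides $m$.

Write $A=A_1+A_2$, where $A_1$ contains the terms with exponent divisible by $d$. Put $F_1=1-p+pA_1$. The quantity $\beta=\lambda A_2(\rho)$ is bounded.

Let $c_{n,k}=[w^k]A_2^n/n!$ if $k\equiv j\pmod d$, and let $c_{n,k}=0$ otherwise. Expand $F^\xi=F_1^\xi(1+pA_2/F_1)^\xi$. Since $F_1$ is a polynomial in $w^d$, we get $\pi_j(\xi)=[w^j]\,F_1(w)^\xi E(w)$, where

$$E(w)=\sum_{n\geq 0}\xi(\xi-1)\cdots(\xi-n+1)\Big(\frac p{F_1(w)}\Big)^n\sum_{k\le j}c_{n,k}w^k.$$

Put $Z_n=\lambda^n\sum_kc_{n,k}\rho^k$ and $Z=\sum_nZ_n$. We have $Z>0$ because $j\in\mathcal S$.

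Any $d$ integers have a nonempty subfamily whose sum is divisible by $d$. So every family with sum $j$ modulo $d$ has a subfamily of size less than $d$ with the same residue. This gives

$$Z_n\le\sum_{k\le\min(n,d-1)}Z_k\,\frac{\beta^{n-k}}{(n-k)!}.$$

Thus $Z_n/Z$ decays superexponentially in $n$, uniformly along the sequence.

Only indices $n\le j=o(x)$ occur in $E$. If $|w|=(1+o(1))\rho$, its $n$th term therefore has modulus at most $2^nZ_n$. If $w/\rho\to1$ and $n$ is fixed, that term is $(1+o(1))Z_n$. Hence

$$E(w)/Z=O(1)\ \text{ if }|w|/\rho\to1,\qquad E(w)/Z\to1\ \text{ if }w/\rho\to1.\tag{21}$$

**The saddle point.** From now on, $l$ ranges over the exponents of $A_1$. We may assume that $\lambda la_l\rho^l/j\to\gamma_l$. Since $\beta$ is bounded, $\sum_l\gamma_l=1$.

The function $u\mapsto p\xi\rho uA_1'(\rho u)/(jF_1(\rho u))$ converges locally uniformly to $\sum_l\gamma_lu^l$. By Hurwitz's theorem, it takes the value $1$ at some $u=1+o(1)$. Put $\tilde\rho=\rho u$ and $b_l=p\xi a_l\tilde\rho^{\,l}/F_1(\tilde\rho)$. Then

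$$b_l=(1+o(1))\lambda a_l\rho^l,\qquad\sum_llb_l=j.$$

Cauchy's formula and the $d$-fold rotational symmetry give

$$\pi_j(\xi)=F_1(\tilde\rho)^\xi\tilde\rho^{-j}\,\frac d{2\pi}\int_{-\pi/d}^{\pi/d}e^{\Psi(v)}E(\tilde\rho e^{iv})\,dv,\qquad\Psi(v)=\xi\ln\frac{F_1(\tilde\rho e^{iv})}{F_1(\tilde\rho)}-ijv.\tag{22}$$

Let $\Delta(v)=\lambda\sum_la_l\rho^l(1-\cos lv)$. Expanding the logarithm and bounding the quadratic error by Cauchy–Schwarz, we find

$$\Psi(v)=\sum_lb_l(e^{ilv}-1-ilv)+O(p\Delta(v)).$$

Since $\sum_ll\operatorname{Im}b_l=0$, the real part of the sum is

$$-\sum_l\operatorname{Re}b_l\,(1-\cos lv)-\sum_l\operatorname{Im}b_l\Big(\sin lv-\frac lm\sin mv\Big).$$

We have $|\sin lv-\frac lm\sin mv|\le C(2-\cos lv-\cos mv)$. Indeed, the right-hand side has only double zeros, and the left-hand side vanishes to at least third order at each of them. Also $\operatorname{Im}b_l=o(\lambda\rho^l)$ and $\rho^l=O(\rho^m)$. The second sum is therefore $o(\Delta(v))$ uniformly in $v$, and eventually $\operatorname{Re}\Psi\le-\Delta/2$.

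**Conclusion.** On $\pi/m\le|v|\le\pi/d$, the minimum of $\Delta$ tends to infinity by the definition of $d$. Together with $\Delta(v)\ge\lambda a_m\rho^m(1-\cos mv)$ and (21), this shows that the range contributes $o(Z/\sqrt j)$ to the integral in (22).

On $|v|\le\pi/m$ we have $\Delta(v)\ge c\,jv^2$ for some $c>0$. For fixed real $\tau$, we have $\Psi(\tau/\sqrt j)\to-\sigma^2\tau^2/2$, where $\sigma^2=\sum_ll\gamma_l>0$. By (21) and dominated convergence, the integral in (22) equals

$$(1+o(1))\,Z\sqrt{\frac{2\pi}{\sigma^2j}}.$$

This is nonzero, contradicting $\pi_j(\xi)=0$. ∎
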